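\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\dV}{d_{\rm V}}
\newcommand{\dK}{d_{\rm K}}

\title{The infinite-dimensional Lebesgue measure is a limit of Haar
measures: a sharp Maxwell--Poincar\'e lemma for the Cartan subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the invariant measures on the orbits $y_1\cdots y_n=r_n^n$ of
the positive Cartan subgroup of $SL(n,\R)$, embedded into the cone of
nonzero finite measures. In 2007 Vershik stated that for $r_n=e^{-an}$
they converge to an infinite-dimensional Lebesgue measure. In 2008 he
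concluded that no choice of the radii gives a nondegenerate limit.
We prove that, after normalization, a nonzero limit exists if and only if
$n/\ln_+(1/r_n)$ tends to a finite number $\theta$. The limit is Vershik's
measure $\cL_\theta$ if $\theta>0$, and a measure on single atoms if
$\theta=0$.

For every dimension and every radius we find, up to absolute constants,
the distance between the microcanonical and the canonical ensembles, both
in variation for finite-dimensional distributions and in the Kantorovich
metric for the whole ensembles. The optimal rate of convergence to
$\cL_\theta$ on the interval is $1/n$. We also describe all Radon measures
invariant under the continual Cartan group, with no assumption of
homogeneity or growth.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{On finite-dimensional approximation of infinite invariant
measures}

A measure in an infinite-dimensional space can be singled out by its
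symmetries, or it can be obtained as a limit of uniform measures on
finite-dimensional orbits. For probability measures and increasing
sequences of compact groups, the ergodic method \cite{V0} connects the two
descriptions: every ergodic measure is a limit of orbital ones. The model
example is the Gaussian measure, the limit of the uniform measures on
spheres.

When the groups are noncompact, the orbital measures are infinite and have
no preferred normalization, and the connection is no longer automatic.
The simplest test is the group $SDiag_+(n)$ of positive diagonal matrices
with determinant one. Its continual analog is the group of multiplications
by positive functions $a$ with $\int\ln a\,dm=0$. This group preserves the
sigma-finite measures $\cL_\theta$ with the Laplace transforms
\begin{equation}\label{LT}
\widehat{\cL}_\theta(f)=\exp\Big\{-\theta\int_X\ln f\,dm\Big\},
\qquad\theta>0,
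\end{equation}
which come from the representation theory of current groups (see
\cite{TVY,V1}). The measure $\cL_1$ is called the infinite-dimensional
Lebesgue measure. Is it a limit of the invariant measures on the orbits
$$M_{n,r}=\{y\in(0,\infty)^n:\ y_1\cdots y_n=r^n\}\,?$$
The main theorem of \cite{V1} says that it is, and the later papers
\cite{V2,V3} say that it is not. We show that it is, find all the radii
for which this happens, and determine the order of the error.

\subsection{About this paper}

Section 2 recalls the earlier work. In Section 3 we attach to the orbit
$M_{n,r}$ two numbers $s$ and $\theta$, defined by
$$\psi(s)=\ln r,\qquad\theta=ns,\qquad\text{where }\psi=\Gamma'/\Gamma.$$
For small $r$ one has $s\sim1/\ln(1/r)$. The \emph{microcanonical
ensemble} is the invariant measure on $M_{n,r}$ with the weight
$e^{-\sum y_i}$, normalized to be a probability. The \emph{canonical
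ensemble} consists of $n$ independent gamma variables with parameter $s$.
It is a finite-dimensional distribution of $\cL_\theta$ with the same
weight. Our results are the following.

\begin{enumerate}
\item \emph{All the limits} (Theorem \ref{limit}). Suitable multiples of
the measures on $M_{n,r_n}$ have a nonzero limit if and only if
$n/\ln_+(1/r_n)\to\theta\in[0,\infty)$. For $\theta>0$ the limit is
$\cL_\theta$. A volume asymptotics guessed in \cite{V1} follows, with its
constant.

\item \emph{Finite-dimensional distributions} (Theorem \ref{blocks}).
For all $n$ and $r$ and every partition of the coordinates into $k$
blocks, the variation distance between the laws of the block sums in the
two ensembles is of order $\min(1,k/n+s)$. We find its leading term when
it is small, and show that no other canonical parameter improves the
order.

\item \emph{The whole ensembles} (Theorem \ref{whole}). For all $n$ and
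$r$, the Kantorovich distance between the two ensembles, relative to the
$\ell^1$ norm, is of order $\min(1,s)\sqrt{1+\theta}$.

\item \emph{Completeness} (Theorem \ref{class}). Every Radon measure
invariant under the continual Cartan group is a mixture of the measures
$\cL_\theta$ and of measures on single atoms. If the measure-preserving
transformations of $X$ are added to the group, the ergodic measures are
exactly the limits in item 1.
\end{enumerate}

Items 2 and 3 are proved in Section 4. Section 5 contains item 4 and the
passage to signed and vector coordinates. The Appendix collects the
one-dimensional facts that we use.

The letters $c,C$ denote positive absolute constants, which may change
from line to line. The constants implied by $\asymp$ and $O(\cdot)$ are
absolute too, except in Corollaries \ref{volume} and \ref{rate}, where
they depend on a fixed $\theta$. Throughout, $n\ge2$ and
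$\ln_+=\max(\ln,0)$.

\section{A short history of the problem, with comments}

\subsection{The compact model}

Three things are known about the uniform measures on the Euclidean spheres
$S^{n-1}$ of radius $r_n$. They converge to a probability measure exactly
when $r_n/\sqrt n$ has a finite limit, and that measure is Gaussian; this
is the Maxwell--Poincar\'e lemma, whose history is told in \cite{V1}.
The law of $k$ coordinates differs in variation from the Gaussian one by a
quantity of order $k/n$ (Diaconis and Freedman \cite{DF1}). Finally, by
Schoenberg's theorem, every probability measure on $\R^\infty$ invariant
under all the orthogonal groups is a mixture of these limits. We prove a
counterpart of each of the three statements.

\subsection{Comments on the noncompact case}

\paragraph{1.} Theorem 2 of \cite{V1} asserts that for $r_n=e^{-an}$ the
Laplace transforms of the orbital measures tend to
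$\exp\{-\varphi(a)\int\ln f\}$, with an unspecified function $\varphi$,
and that this choice of the radii is essentially unique. The paper gives a
plan of a proof, which reduces the assertion to an asymptotic problem for
a Mellin--Barnes integral and stops there. The assertion is quoted in
later work, for example in \cite{DS}. Theorem \ref{limit} contains it,
with $\varphi(a)=1/a$.

\paragraph{2.} In \cite{V2} Vershik identified the Laplace transform with
the inverse Mellin transform of $\Gamma^n$ and found the saddle point
equation $\psi(s)=\ln r$. Our Lemma \ref{laplace} is a probabilistic form
of these two observations. From the asymptotics at a fixed argument he
concluded that no choice of $r_n$ gives a nondegenerate limit and that the
ensembles are not equivalent; see also \cite[Section 4]{V3}. Our results
confirm this for a fixed radius and refute it in general. In the regime of
convergence the saddle point is at a distance of order $1/n$ from the pole
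of $\Gamma$, and the Haar measure has to be divided by a superexponentially
large constant.

\paragraph{3.} The convergence of the \emph{canonical} ensembles to the
gamma process is classical \cite{King}. Comparing the ensembles through a
local expansion of a ratio of densities is the method of Diaconis and
Freedman \cite{DF2}, who treat the first $k$ coordinates of a sample from
an exponential family. Our block sums involve all $n$ coordinates. What
makes the method work uniformly here is formula (\ref{profileT}) below,
which is equivalent to Glaser's representation \cite{Gl} of the ratio of
the geometric and arithmetic means through beta variables. Theorem
\ref{whole} uses Efron's monotonicity theorem \cite{Ef}, which has been
applied to conditioned measures before; see \cite{CF} for a recent use of
this monotonicity.

\paragraph{4.} The uniqueness of the family $\cL_\theta$ is stated in
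\cite[Subsection 5.2]{V1}. It is proved in \cite{V3} for ergodic measures
with a given degree of homogeneity, and Dello Schiavo and Sodini
\cite{DSS} characterize $\cL_\theta$ by means of projective invariance.
Theorem \ref{class} assumes only invariance under the multipliers with
$\int\ln a\,dm=0$ and finiteness on compact sets. In particular, the
Laplace transform need not exist.

\section{The measures on the orbits and all their limits}

\subsection{The cone and the limiting measures}

Let $X$ be a compact metric space with an atomless Borel probability
measure $m$. Let $\bar K$ be the cone of finite nonnegative measures on
$X$ with the weak topology, and let $K=\bar K\setminus\{0\}$. We write
$|\xi|=\xi(X)$. The sets $\{a\le|\xi|\le b\}$, $0<a<b$, are compact, and
every compact subset of $K$ lies in one of them. A Borel measure on $K$ is
\emph{Radon} if it is finite on these sets. \emph{Vague convergence} is
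the convergence of the integrals of all $\varphi\in C_c(K)$.

The Laplace transform of $\mu$ is
$\widehat\mu(f)=\int e^{-\langle f,\xi\rangle}d\mu(\xi)$. We use the
continuity theorem \cite[Theorem 4.11]{Kal}: finite measures on $\bar K$
converge weakly to a finite measure if their Laplace transforms converge
to its Laplace transform at every continuous $f\ge0$.

Let $\cG_\theta$ be the law of the gamma process $\sum u_i\delta_{x_i}$,
where $(u_i,x_i)$ are the points of a Poisson process with intensity
$\theta u^{-1}e^{-u}du\,dm(x)$. The measure
$\cL_\theta=e^{|\xi|}\cG_\theta$ (denoted by $\cL_\theta^+$ in \cite{V1})
satisfies (\ref{LT}) for all bounded Borel $f$ with $\inf f>0$, see
\cite{TVY}. Its image under $\xi\mapsto|\xi|$ is
$t^{\theta-1}dt/\Gamma(\theta)$.

For a finite measure $\nu$ on $X$, denote by $\cR_\nu$ the image of
$u^{-1}du\,d\nu(x)$ under the map $(u,x)\mapsto u\delta_x$. It is a Radon
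measure on $K$.

\subsection{The orbits and the two ensembles}

Write $|y|=\sum|y_i|$ for $y\in\R^n$. The invariant measure on $M_{n,r}$
is $h_{n,r}=d\ln y_1\cdots d\ln y_{n-1}$. Put
$$Z(n,r)=\int e^{-|y|}dh_{n,r},\qquad
P_{n,r}=Z(n,r)^{-1}e^{-|y|}h_{n,r}.$$
Choose points $t_{n,1},\dots,t_{n,n}\in X$ such that
$\frac1n\sum_i\delta_{t_{n,i}}\to m$ weakly. Let $\mu_{n,r}$ be the image
of $Z(n,r)^{-1}h_{n,r}$ under the map
$y\mapsto\sum_iy_i\delta_{t_{n,i}}$. Thus the normalization is
$\widehat\mu_{n,r}(1)=1$.

Let $Q_{n,z}$ be the law of $n$ independent variables with density
$u^{z-1}e^{-u}/\Gamma(z)$. Given $n$ and $r$, define
$$\psi(s)=\ln r,\qquad\theta=\theta(n,r)=ns,\qquad
\sigma^2=n\psi'(s),\qquad\beta=n/\sigma.$$
The microcanonical ensemble is $P=P_{n,r}$ and the canonical one is
$Q=Q_{n,s}$. Unless another law is indicated, $\E$ refers to $Q$.

Since $\max(1,s)\le s^2\psi'(s)\le1+s$ (see (\ref{psi}) in the Appendix),
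\begin{equation}\label{beta}
\beta^2\le\theta\min(1,s)\le\theta^2/n.
\end{equation}
We also have
\begin{equation}\label{radius}
\Big|\frac1{\theta(n,r)}-\frac{\ln_+(1/r)}n\Big|\le\frac1n.
\end{equation}
Indeed, for $s\le1$ we have $\ln(1/r)=1/s-\psi(1+s)$ and $|\psi(1+s)|<1$.
For $s\ge1$ both $1/s$ and $\ln_+(1/r)$ lie in $[0,1]$.

Under $Q$ the sum $W=\sum\ln y_i$ has mean $n\ln r$ and variance
$\sigma^2$. Put
$$\zeta=(n\ln r-W)/\sigma,$$
and let $p$ be the density of $\zeta$. The density of $\ln y_i$ is
$e^{sx-e^x}/\Gamma(s)$, so $p$ is smooth, positive and log-concave.

\subsection{The Laplace transform and the growth of the orbital measures}

\begin{lemma}\label{laplace}
The conditional law of $y$ under $Q$, given $\zeta=x$, is
$P_{n,re^{-x/\beta}}$. For every real $\ell$,
\begin{equation}\label{Z}
Z(n,re^\ell)=\Gamma(s)^nr^{-\theta}\sigma^{-1}
e^{-\theta\ell}p(-\beta\ell).
\end{equation}
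For $f>0$ and $\ell=\frac1n\sum_i\ln f(t_{n,i})$,
\begin{equation}\label{exact}
\widehat\mu_{n,r}(f)=e^{-\theta\ell}\,\frac{p(-\beta\ell)}{p(0)}.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $\ln y_1,\dots,\ln y_{n-1},W$ the measure $Q$ has
density $\Gamma(s)^{-n}e^{sW}e^{-|y|}$. This gives the conditional laws.
It also shows that the density of $W$ at the point $n\ln r'$ is
$\Gamma(s)^{-n}(r')^\theta Z(n,r')$, which is (\ref{Z}). The substitution
$y_i\mapsto f(t_{n,i})y_i$ sends $h_{n,r}$ to $h_{n,re^\ell}$. Hence
$\widehat\mu_{n,r}(f)=Z(n,re^\ell)/Z(n,r)$.
\end{proof}

The next estimate allows us to treat limits that are not known in advance
to have a Laplace transform.

\begin{lemma}\label{growth}
For all $n$, $r$ and $t>0$,
$$\mu_{n,r}\{|\xi|\le t\}\le
3\Big(\frac1\theta+\frac{1+|\ln t|}n\Big)\,\mu_{n,r}\{t<|\xi|\le2t\}.$$
\end{lemma}

\begin{proof}
In the coordinates $x_i=\ln(y_i/r)$, the measure $h_{n,r}$ is the Lebesgue
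measure on the hyperplane $\sum x_i=0$. The condition $|y|\le t$ becomes
$\sum e^{x_i}\le e^u$, where $u=\ln(t/r)$. This set is empty if $u\le0$.
Let $u>0$. On this set $x_i\le u$, so
$e^{(1+u^{-1}\ln2)x_i}\le2e^{x_i}$. Hence the dilation by $1+u^{-1}\ln2$
maps $\{|y|\le t\}$ into $\{|y|\le2t\}$. It multiplies volumes by
$(1+u^{-1}\ln2)^{n-1}\ge1+n/(3u)$. It remains to note that
$u\le|\ln t|+1+n/\theta$ by (\ref{radius}).
\end{proof}

\subsection{The limit theorem}

\begin{theorem}\label{limit}
Let $r_n>0$ be arbitrary, and put $\mu_n=\mu_{n,r_n}$,
$\theta_n=\theta(n,r_n)$. There are constants $c_n>0$ such that $c_n\mu_n$
converges vaguely on $K$ to a nonzero Radon measure if and only if the
limit
$$\theta=\lim_{n\to\infty}\frac n{\ln_+(1/r_n)}$$
exists and is finite. More precisely:
\begin{enumerate}
\item If $0<\theta<\infty$, then $\mu_n\to\cL_\theta$ vaguely, and
$e^{-\varepsilon|\xi|}\mu_n\to e^{-\varepsilon|\xi|}\cL_\theta$ weakly on
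$\bar K$ for every $\varepsilon>0$. Moreover,
$\widehat\mu_n(f)\to\widehat\cL_\theta(f)$ for every bounded,
$m$-almost everywhere continuous Borel function $f$ with $\inf f>0$.
\item If $\theta=0$, then $\theta_n^{-1}\mu_n\to\cR_m$ vaguely on $K$.
\item If $\theta=\infty$, then, whatever the constants $c_n$, no
subsequence of $c_n\mu_n$ converges vaguely to a nonzero Radon measure.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{radius}), the limit in the statement exists in $[0,\infty]$ and
equals $\theta$ if and only if $\theta_n\to\theta$.

Let $\theta<\infty$ and let $f$ be as in item 1. Then
$\ell_n=\frac1n\sum\ln f(t_{n,i})\to\int\ln f\,dm$. By (\ref{beta}),
$|\beta\ell_n|\le\theta_n|\ell_n|/\sqrt n\to0$. By property (L1) of the
Appendix, $\ln p$ is Lipschitz on a fixed neighborhood of zero, with an
absolute constant. So (\ref{exact}) gives, for large $n$,
\begin{equation}\label{approx}
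\widehat\mu_n(f)=\exp\big\{-\theta_n\ell_n\big(1+O(n^{-1/2})\big)\big\}.
\end{equation}
Together with the continuity theorem, this proves item 1.

If $\theta=0$, then for continuous $f\ge0$ formula (\ref{approx}) gives
$$\frac{\widehat\mu_n(1+f)-\widehat\mu_n(2+f)}{\theta_n}\to
\int\ln\frac{2+f}{1+f}\,dm
=\int\!\!\int_0^\infty e^{-uf}(e^{-u}-e^{-2u})\frac{du}u\,dm.$$
Thus $\theta_n^{-1}\mu_n$ converges weakly to $\cR_m$ after both are
multiplied by $e^{-|\xi|}-e^{-2|\xi|}$. This function is continuous and
positive on $K$, and item 2 follows.

Let $\theta=\infty$. Along a vaguely convergent subsequence the numbers
$c_n\mu_n\{t\le|\xi|\le2t\}$ are bounded for each $t$. By Lemma
\ref{growth}, $c_n\mu_n\{|\xi|\le t\}\to0$, so the limit is zero.

Finally, let $c_n\mu_n\to\mu\ne0$. The above arguments apply to
subsequences. Hence every limit point $\theta$ of $\theta_n$ is finite,
and the image of $\mu$ under $\xi\mapsto|\xi|$ is proportional to
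$t^{\theta-1}dt$. So there is only one limit point.
\end{proof}

At the end of Section 3 of \cite{V1} it is guessed that for $\theta=1$ the
following volume, suitably normalized, is asymptotically linear in $t$.
Here $\gamma$ is Euler's constant, and the volume is
$dx_1\cdots dx_{n-1}$.

\begin{corollary}\label{volume}
For fixed $\theta,t>0$ and $n\to\infty$,
$${\rm vol}\Big\{x:\ \sum_{i=1}^nx_i=0,\
\sum_{i=1}^ne^{x_i}\le te^{n/\theta}\Big\}\sim
\frac{(n^2/\theta)^{n-1}}{(n-1)!}\cdot
\frac{e^{-\gamma\theta}\,t^\theta}{\Gamma(1+\theta)}.$$
\end{corollary}

\begin{proof}
The volume is $Z(n,r)\mu_{n,r}\{|\xi|\le t\}$ with $r=e^{-n/\theta}$.
The second factor tends to $t^\theta/\Gamma(1+\theta)$ by Theorem
\ref{limit}. From $\psi(s)=-1/s-\gamma+O(s)$ we get
$1/s=n/\theta-\gamma+O(1/n)$. Therefore
$$\Gamma(s)^n\sim(n/\theta)^ne^{-2\gamma\theta},\qquad
r^{-ns}\sim e^{n+\gamma\theta},\qquad\sigma\sim n^{3/2}/\theta.$$
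Also $p(0)\to(2\pi)^{-1/2}$ by Lemma \ref{local} of the Appendix. Now use
(\ref{Z}) with $\ell=0$ and Stirling's formula.
\end{proof}

\section{The distance between the two ensembles}

In this section $n$ and $r$ are arbitrary, and again $\theta=ns$.

\subsection{Finite-dimensional distributions}

Let $\pi$ be a partition of $\{1,\dots,n\}$ into $k$ nonempty blocks of
sizes $n_1,\dots,n_k$. Let $S_j$ be the sum of the $y_i$ over the $j$th
block. Denote by $P^\pi$ and $Q_z^\pi$ the laws of $S=(S_1,\dots,S_k)$
under $P$ and $Q_{n,z}$. Under $Q$ the $S_j$ are independent gamma
variables with parameters $a_j=n_js$. So $e^{|S|}Q_s^\pi$ is exactly the
finite-dimensional distribution of $\cL_\theta$ for a partition of $X$
into sets of measures $n_j/n$. Put
$$Y=\sum_{j=1}^ka_j\big(\psi(a_j)-\ln S_j\big),\qquad
v=\E Y^2=\sum_{j=1}^ka_j^2\psi'(a_j),\qquad\delta=\frac kn+s.$$
Then $\E Y=0$, and (\ref{psi}) gives $\max(k,\theta)\le v\le k+\theta$.
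In particular, $\delta/2\le v/n\le\delta$. Let
$\dV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.

\begin{theorem}\label{blocks}
For all $n$, $r$ and $\pi$,
\begin{equation}\label{order}
c\min(1,\delta)\le\inf_{z>0}\dV(P^\pi,Q_z^\pi)
\le\dV(P^\pi,Q_s^\pi)\le C\min(1,\delta),
\end{equation}
and
\begin{equation}\label{leading}
\dV(P^\pi,Q_s^\pi)=\frac1{4n}\,\E\,|Y^2-2Y-v|+O(\delta^2).
\end{equation}
\end{theorem}

Thus the two ensembles are asymptotically equivalent on $k$ blocks if and
only if $k=o(n)$ and $r\to0$. If in addition $k+\theta\to\infty$, then
$Y/\sqrt v$ is asymptotically normal (Subsection A.2), and the distance is
equivalent to $v/(n\sqrt{2\pi e})$.

\begin{proof}
\emph{Step 1: a decomposition.} We use the \emph{profiles} of infinitely
divisible variables, defined in Subsection A.2. Under $Q$, the ratios of
the $y_i$ to their block sums are independent of $S$. The variable
$$T=s\sigma\zeta-Y$$
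is a function of these ratios, so it is independent of $S$. The variables
$s\sigma\zeta$ and $Y$ have the profiles $nH_s$ and $\sum H_{a_j}$, where
$H_a(x)=1/(1-e^{-x/a})$. Dividing the characteristic functions, we see
that $T$ has the profile
\begin{equation}\label{profileT}
H=nH_s-\sum_jH_{a_j}
=\sum_{j=1}^k\sum_{l=1}^{n_j-1}\frac{1-u_j^l}{1-u_j^{n_j}},
\qquad u_j=e^{-x/a_j}.
\end{equation}
Each fraction lies between $l/n_j$ and $1$, because $1-u^l$ is concave and
increasing in $l$. Also $1\le H_a\le1+a/x$. Hence
$$(n-k)/2\le H\le n-k,\qquad|H(x)-n|\le k+\theta/x.$$
In particular, the cumulants of $T$ satisfy
\begin{equation}\label{cum}
n(1-\delta)\le\kappa_2\le n,\qquad|\kappa_3-2n|\le2n\delta.
\end{equation}
The variable $\bar Y=Y/\sqrt v$ has a continuous log-concave density $g$
with mean zero and variance one. By (L1), $g$ is bounded and has
exponential tails, uniformly in all the parameters.

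\emph{Step 2: the expansion.} Let $\delta\le\delta_0$, where $\delta_0$ is
a small absolute constant. Since $\delta\ge k/n\ge1/n$, the number $N=n-k$
is large and comparable to $n$. So Lemma \ref{local} applies to the
density $q$ of $T/\sqrt{\kappa_2}$.

The measure $P$ is $Q$ conditioned on $Y+T=0$. Therefore
$$\frac{dP^\pi}{dQ_s^\pi}=
\frac{q(-Y/\sqrt{\kappa_2})}{\E\,q(-Y/\sqrt{\kappa_2})}.$$
(Bayes' formula holds for every value of $Y+T$, and not only almost
everywhere, because $q$ is bounded and continuous and $P_{n,r}$ is weakly
continuous in $r$.) Lemma \ref{local}, (\ref{cum}) and Taylor's formula
give, for all real $x$,
$$\frac{q(x)}{q(0)}=1-\frac x{\sqrt n}\big(1+O(\delta)\big)
-\frac{x^2}2\big(1+O(\delta)\big)
+O\Big(\frac{|x|^3}{\sqrt n}+x^4\Big).$$
Substitute $x=-Y/\sqrt{\kappa_2}$. Then $\E|x|^j\le C\delta^{j/2}$ for
$j\le4$, and $n^{-1/2}\le\delta^{1/2}$. So the right-hand side is
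$1+Y/n-Y^2/(2n)$, up to an error $O(\delta^2)$ in $L^1(Q)$. Dividing by
the mean, we obtain
\begin{equation}\label{density}
\frac{dP^\pi}{dQ_s^\pi}=1-\frac{Y^2-2Y-v}{2n}+O_{L^1}(\delta^2).
\end{equation}
This proves (\ref{leading}) for $\delta\le\delta_0$. The main term of
(\ref{leading}) never exceeds $\delta$. Hence (\ref{leading}) is trivial
for $\delta>\delta_0$, and the upper bound in (\ref{order}) follows.

\emph{Step 3: the lower bound for small $\delta$.} We have
\begin{equation}\label{tilt}
\frac{dQ_z^\pi}{dQ_s^\pi}=\frac{e^{\lambda\bar Y}}{\E e^{\lambda\bar Y}},
\qquad\lambda=(1-z/s)\sqrt v.
\end{equation}
For $|\lambda|\le c$ this density is $1+\lambda\bar Y+O_{L^1}(\lambda^2)$.
The probability $Q_z^\pi\{\bar Y>0\}$ increases with $\lambda$, and
$\E\max(\bar Y,0)=\frac12\E|\bar Y|\ge c$. It follows that
$\dV(Q_z^\pi,Q_s^\pi)\ge c\min(1,|\lambda|)$ for all $z$.

We may assume that $\dV(P^\pi,Q_z^\pi)\le\delta$. For small $\delta_0$,
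the triangle inequality and Step 2 then give $|\lambda|\le C\delta$.
By (\ref{density}), for some real $b$,
$$\dV(P^\pi,Q_z^\pi)=\frac v{4n}\,\E|\bar Y^2+b\bar Y-1|+O(\delta^2).$$
A monic quadratic polynomial has modulus less than $\varepsilon$ only on a
set of length at most $4\sqrt\varepsilon$. Since $g\le C$, the expectation
is at least $c$, whatever $b$ is. This proves the lower bound for
$\delta\le\delta_0$ if $\delta_0$ is small enough. We now fix $\delta_0$.

\emph{Step 4: the lower bound for $\delta>\delta_0$.} Suppose that
$\dV(P^\pi,Q_z^\pi)\to0$ along a sequence of quadruples $(n,r,\pi,z)$ with
$\delta>\delta_0$. Let $\nu$ be the law of $-T/\sqrt v$. It has mean zero
and variance $\kappa_2/v\le2/\delta_0$. Since $H\ge0$ and
$e^{-u}-1+u\le u^2/2$ for $u\ge0$,
\begin{equation}\label{subg}
\int e^{tu}d\nu(u)\le e^{t^2/\delta_0},\qquad t\ge0.
\end{equation}
Pass to a subsequence along which $\nu$ and the law of $\bar Y$ under $Q$
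converge weakly. The limit $\nu_\infty$ has mean zero and satisfies
(\ref{subg}).

The limit law of $\bar Y$ is nondegenerate and infinitely divisible, and
its L\'evy measure vanishes on $(-\infty,0)$. The support of such a law is
unbounded above \cite[Theorems 8.7 and 24.7]{Sato}. By (L1) and (L2), $g$
converges to a positive function, locally uniformly on the half-line
$J=(-c_0,\infty)$.

Under $P$ the law of $\bar Y$ is $g\nu/\int g\,d\nu$, again by Bayes'
formula and continuity. Under $Q_{n,z}$ it is proportional to
$e^{\lambda u}g(u)du$, by (\ref{tilt}). Multiply the difference of these
laws by $\int g\,d\nu\le C$ and divide it by $g$. We find numbers $b>0$
such that $\nu-be^{\lambda u}du\to0$ in variation on compact subsets of
$J$. Thus $be^{\lambda u}du\to\nu_\infty$ vaguely on $J$.

Since $\nu_\infty$ has mean zero, some nonnegative $\varphi\in C_c(J)$ has
$\nu_\infty(\varphi)>0$. Testing the convergence on $\varphi$ and on its
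small translates in both directions shows that $\lambda$ is bounded, and
then that $b$ is bounded away from $0$ and $\infty$. Hence
$\nu_\infty=b_\infty e^{\lambda_\infty u}du$ on $J$, with $b_\infty>0$.
This contradicts (\ref{subg}) for $t=|\lambda_\infty|$.
\end{proof}

\subsection{The whole ensembles}

The measures $P$ and $Q$ are mutually singular, so we compare them in the
Kantorovich metric
$$\dK(P,Q)=\sup_F\Big|\int F\,dP-\int F\,dQ\Big|.$$
The supremum is over the functions on $[0,\infty)^n$ with
$|F(y)-F(y')|\le|y-y'|$, which we call $1$-Lipschitz. If the points
$t_{n,i}$ are distinct, the $\ell^1$ norm $|y-y'|$ is the variation norm
of the difference of the corresponding elements of $K$.

\begin{theorem}\label{whole}
For all $n$ and $r$,
$$\dK(P,Q)\asymp\min(1,s)\,\sqrt{1+\theta}.$$
\end{theorem}

In particular, if $\theta$ stays bounded, the two ensembles can be coupled
so that the mean of $\sum_i|y_i-y_i'|$, the sum over all $n$ coordinates,
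is $O(1/n)$.

The proof studies the conditional mean of $F$ given $\zeta$. Its low
frequencies are controlled by the following lemma, and its oscillation on
short intervals by monotonicity.

\begin{lemma}\label{disc}
Let $F$ be $1$-Lipschitz and $\E F=0$. The function
$$\Phi(z)=\Gamma(z)^{-n}\int F(y)\prod_iy_i^{z-1}e^{-y_i}\,dy,
\qquad{\rm Re}\,z>0,$$
extends holomorphically to the disc $|z-s|<\sqrt{s/n}$, and
$|\Phi(z)|\le C\sqrt\theta$ in this disc.
\end{lemma}

\begin{proof}
Realize $y_i$ as the sum of the points of a Poisson process on
$(0,\infty)$ with intensity $su^{-1}e^{-u}du$, independently for
$i=1,\dots,n$. For $j\ge0$ let $F_j$ be the conditional mean of $F(y)$
given all the points larger than $e^{-j}$ of the $n$ processes. Put
$F_{-1}=0$.

The Poincar\'e inequality \cite[Theorem 18.7]{LP} says that the variance
of a square integrable Poisson functional is at most the integral, against
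the intensity, of its mean squared increment on adding one point. Adding
a point $u$ changes $F$ by at most $u$. Apply the inequality to all the
points, and then conditionally to the points below $e^{-j}$. This gives
$$\E F^2\le\theta,\qquad
\E(F-F_j)^2\le\theta\int_0^{e^{-j}}ue^{-u}du\le\theta e^{-2j}.$$
Hence $\|F_j-F_{j-1}\|_2\le\sqrt\theta\,e^{1-j}$ for $j\ge0$.

The number $N_j$ of points larger than $e^{-j}$ is a Poisson variable with
mean $\theta b_j$, where $b_j=\int_{e^{-j}}^\infty u^{-1}e^{-u}du\le j+1$.
The variables
$$L_j(z)=(z/s)^{N_j}e^{-n(z-s)b_j}$$
are entire in $z$ and form a martingale in $j$. In our disc,
$$\E|L_j(z)|^2=\exp\{b_j\,n|z-s|^2/s\}\le e^{j+1}.$$
So the series $\sum_{j\ge0}\E[(F_j-F_{j-1})L_j(z)]$ converges uniformly in
the disc. Its sum is holomorphic and is bounded by
$\sqrt\theta\sum e^{1-j}e^{(j+1)/2}\le C\sqrt\theta$.

By the martingale property, the $j$th partial sum is $\E[F_jL_j(z)]$.
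For real $z>0$ this is the mean of $F$ when the factor $s$ in the
intensity is replaced by $z$ on $(e^{-j},\infty)$ only. It differs from
$\Phi(z)$ by at most $n|z-s|e^{-j}$, which bounds the mean total size of
the remaining points to be added or removed. Thus the sum equals $\Phi(z)$
for real $z$ near $s$, and the identity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
\emph{The upper bound.} Let $F$ be $1$-Lipschitz with $\E F=0$. Using the
conditional laws of Lemma \ref{laplace}, put
$$G(x)=\E[F\mid\zeta=x],\qquad M(x)=\E[\,|y|\mid\zeta=x].$$
We have to estimate $G(0)=\int F\,dP$. The logarithmic derivative of
(\ref{Z}) in $\ell$ gives
\begin{equation}\label{mean}
M(x)=\theta+\beta\,p'(x)/p(x).
\end{equation}
The functions $|y|\pm F(y)$ are nondecreasing in each of the independent
log-concave variables $\ln y_i$. By Efron's theorem (L3), both $M+G$ and
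$M-G$ are nonincreasing. Hence $|G(x)-G(0)|\le|M(x)-M(0)|$, that is,
\begin{equation}\label{efron}
p(x)\,|G(x)-G(0)|\le\beta|D(x)|,\qquad D=p'-\frac{p'(0)}{p(0)}\,p.
\end{equation}
By (L1), $|p'(0)/p(0)|\le C$ and $\int|p'|=2\max p\le C$. Since
$\int Gp=0$, integration of (\ref{efron}) gives $|G(0)|\le C\beta$.
In view of (\ref{beta}), this is the required bound if $s\ge1$ or $n<32$.

Let $s\le1$ and $n\ge32$. Then Lemma \ref{local} applies, with $N=n$, to
the density $p$ and its characteristic function $\chi$. In particular
$|D'|\le C$, so $|D(x)|\le C|x|$. Fix an even Schwartz function $w\ge0$
with $w(0)>0$ whose Fourier transform $\tilde w$ is supported in
$[-\frac12,\frac12]$. Put $w_s(x)=s^{-1/2}w(x/\sqrt s)$. By (L1),
$\int w_sp\ge c$. So (\ref{efron}) and (\ref{beta}) give
\begin{equation}\label{smooth}
c|G(0)|\le\Big|\int w_sGp\Big|+C\beta\sqrt s
\le\Big|\int w_sGp\Big|+Cs\sqrt\theta.
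\end{equation}
The Fourier transform of $Gp$ is
$\E[Fe^{i\tau\zeta}]=\chi(\tau)\Phi(s-i\tau/\sigma)$. Therefore
$$\int w_sGp=\frac1{2\pi}\int\tilde w(\sqrt s\,\tau)\,\chi(\tau)\,
\Phi(s-i\tau/\sigma)\,d\tau.$$
Since $\sigma\ge\sqrt n/s$, Lemma \ref{disc} shows that the last factor is
holomorphic and bounded by $C\sqrt\theta$ for complex $|\tau|<s^{-1/2}$.
It vanishes at $\tau=0$. By Cauchy's estimates, for
$|\tau|\le\frac12s^{-1/2}$,
$$\Phi(s-i\tau/\sigma)=b\tau+O(s\sqrt\theta\,\tau^2),\qquad
|b|\le C\sqrt{\theta s}=Cs\sqrt n.$$
The functions $\tilde w$ and ${\rm Re}\,\chi$ are even, so only
${\rm Im}\,\chi$ contributes to the integral of the linear term.
By Lemma \ref{local},
$$\Big|\int w_sGp\Big|\le
Cs\sqrt n\int|\tau\,{\rm Im}\,\chi|\,d\tau
+Cs\sqrt\theta\int\tau^2|\chi|\,d\tau\le Cs(1+\sqrt\theta).$$
With (\ref{smooth}), this proves the upper bound.

\emph{The lower bound.} It suffices to show that every sequence of pairs
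$(n,r)$ has a subsequence along which the ratio of $\dK(P,Q)$ to
$\min(1,s)\sqrt{1+\theta}$ stays away from zero. We may assume that $n$,
$s$ and $\theta$ have limits in $[0,\infty]$. There are four cases.

(a) \emph{$\theta$ is bounded and $\lim s>0$.} Then $n$ is eventually
constant, and $P$ and $Q$ converge weakly to two different measures.
So $\liminf\dK(P,Q)>0$.

(b) \emph{$\theta$ is bounded and $s\to0$.} Take $F(y)=|y|$. By
(\ref{mean}), $\dK(P,Q)\ge\beta|p'(0)/p(0)|$, and $\beta\sim s\sqrt n$.
We claim that $p'(0)/p(0)\sim-n^{-1/2}$. If $n\to\infty$, this follows
from Lemma \ref{local}, since the cumulants of $s\sigma\zeta$ satisfy
$\kappa_2\sim n$ and $\kappa_3\sim2n$. If $n$ is constant, the profile
$nH_s$ tends to $n$, so the law of $\zeta$ tends to the standardized gamma
law with parameter $n$. The logarithmic derivative of its density at zero
is $-n^{-1/2}$, and the claim follows from (L2). Thus
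$\dK(P,Q)\ge(1+o(1))s$.

In the remaining cases $\theta\to\infty$. Put
$\eta=(|y|-\theta)/\sqrt\theta$ and take the $1$-Lipschitz function
$F=\sqrt\theta\cos\eta$. Under $Q$, the variable $\eta$ converges in law
to a standard normal variable $\mathsf N$.

(c) \emph{$\theta\to\infty$ and $s\to0$.} Apply (\ref{density}) with one
block. Here $\delta\sim s$ and $v\sim\theta$, so the density is
$1-\frac s2(\bar Y^2-1)+o_{L^1}(s)$. Also $\bar Y+\eta\to0$ in
probability, and $\bar Y^2$ is uniformly integrable. Hence
$$\frac1s\Big(\int\cos\eta\,dP-\int\cos\eta\,dQ\Big)\to
-\frac12\,\E[(\mathsf N^2-1)\cos\mathsf N]=\frac1{2\sqrt e}.$$

(d) \emph{$\theta\to\infty$ and $\lim s>0$.} Now
$\beta^2/\theta=1/(s\psi'(s))$ tends to some $b\in(0,1]$. The variable
$\zeta$ is asymptotically normal (Subsection A.2), so by (L2) $p$ tends to
the standard normal density locally uniformly. Formula (\ref{exact}) with
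$f=1+\lambda/\sqrt\theta$ gives
$$\int e^{-\lambda\eta}dP\to e^{(1-b)\lambda^2/2},\qquad\lambda\in\R.$$
So under $P$ the limit law of $\eta$ is normal with variance $1-b$, and
$\int\cos\eta\,d(P-Q)\to e^{-(1-b)/2}-e^{-1/2}>0$.
\end{proof}

\subsection{The rate of convergence to the Lebesgue measure}

Let $X=[0,1]$ with the Lebesgue measure, and let $t_{n,i}=(i-\frac12)/n$.
The weak topology of $\bar K$ is given by the metric
$$d(\xi,\xi')=\sup\{\langle f,\xi-\xi'\rangle:\
|f|\le1,\ {\rm Lip}\,f\le1\}.$$
Let $\mathbf d$ be the corresponding Kantorovich distance between
probability measures on $\bar K$.

\begin{corollary}\label{rate}
Fix $\theta>0$ and let $r_n=e^{-n/\theta}$. Then
$$\frac\theta{4n}\le
\mathbf d\big(e^{-|\xi|}\mu_{n,r_n},\ e^{-|\xi|}\cL_\theta\big)
\le\frac{C_\theta}n.$$
The lower bound holds for the law of any random measure supported by $n$
fixed points.
\end{corollary}

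\begin{proof}
By (\ref{radius}), $\theta_n=\theta+O(1/n)$. By Theorem \ref{whole},
replacing $P$ with $Q$ costs $O(1/n)$. The image of $Q$ in the cone is
obtained from $\cG_{\theta_n}$ by moving the mass of each interval
$[\frac{i-1}n,\frac in)$ to its midpoint, which costs at most
$\theta_n/(2n)$. Passing between $\cG_{\theta_n}$ and $\cG_\theta$ by
adding an independent gamma process costs $|\theta_n-\theta|$.

For the lower bound use the function $\xi\mapsto\langle f,\xi\rangle$,
where $f$ is the distance to the set of the $n$ points. Its mean under
$\cG_\theta$ is $\theta\int f\,dx\ge\theta/(4n)$.
\end{proof}

\section{Consequences of the limit theorem}

\subsection{Description of all invariant measures}

Let $\cM$ be the group of continuous positive functions $a$ on $X$ with
$\int\ln a\,dm=0$, acting on $K$ by multiplication. Let $\mathfrak A(X)$
be the group of Borel automorphisms of $X$ that preserve $m$.

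\begin{theorem}\label{class}
The $\cM$-invariant Radon measures on $K$ are exactly the measures
$$\mu=\cR_\nu+\int_{(0,\infty)}\cL_\theta\,d\rho(\theta),$$
where $\nu$ is a finite measure on $X$ and $\rho$ is a measure such that
$I(t)=\int t^\theta\,\Gamma(\theta)^{-1}d\rho(\theta)$ is finite for all
$t>0$. The pair $(\nu,\rho)$ is determined by $\mu$.
\end{theorem}

\begin{proof}
The measures $\cL_\theta$ are invariant by (\ref{LT}), and the $\cR_\nu$
are invariant by their definition. The image of $\int\cL_\theta\,d\rho$
under $\xi\mapsto|\xi|$ is $I(t)\,dt/t$. Since $I$ is monotone, the
mixture is Radon exactly when $I$ is finite. Let
$K_1=\{u\delta_x:u>0,\ x\in X\}$; then $\cL_\theta(K_1)=0$. The
restriction of $\mu$ to $K_1$ determines $\nu$. The rest determines $I$,
and hence $\rho$, by the uniqueness theorem for Laplace transforms on the
line.

Now let $\mu$ be any invariant Radon measure.

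\emph{Step 1: Borel multipliers.} Consider the bounded Borel functions $f$
for which $\mu$ is invariant under $\exp(f-\int f\,dm)$. Testing against
$C_c(K)$ and using dominated convergence, we see that this class is closed
under bounded pointwise limits. It contains $C(X)$, so it contains all
bounded Borel functions. This stronger invariance, finiteness on the sets
$\{a\le|\xi|\le b\}$, and the desired conclusion depend only on the Borel
structure of $(X,m)$. By the isomorphism theorem for standard atomless
probability spaces, we may assume that $X=[0,1]$ and that $m$ is the
Lebesgue measure.

\emph{Step 2: single atoms.} The set $K_1\cong(0,\infty)\times X$ is
invariant. Let $A$ be a Borel subset of one half of $X$. A multiplier can
take any constant positive value on $A$, so the restriction of $\mu$ to
$(0,\infty)\times A$ projects to a multiple $\nu(A)\,du/u$ of the Haar
measure. Thus $\mu|_{K_1}=\cR_\nu$. Subtracting it, we assume that
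$\mu(K_1)=0$.

\emph{Step 3: decomposition into orbits.} For $n=2^j$ partition $X$ into
$n$ dyadic intervals, and let $\pi_n\xi$ be the vector of their
$\xi$-masses. The measure $\pi_n\mu$ is $SDiag_+(n)$-invariant and finite
on $\{a\le|y|\le b\}$. On an open face of the orthant of dimension $l$,
where $2\le l<n$, the group acts by all positive diagonal matrices. So on
this face $\pi_n\mu$ is a multiple of $\prod dy_i/y_i$. The multiple is
zero, because that measure is infinite on $\{1\le|y|\le2\}$.

If $\xi\in K\setminus K_1$ vanishes on a dyadic interval, then $\pi_n\xi$
lies in such a face for all large $n$. Hence these $\xi$ form a null set,
and $\pi_n\mu$ is carried by the open orthant. In logarithmic coordinates
it is invariant under the translations along a hyperplane, so it is a
mixture of the measures $h_{n,r}$.

Let the $t_{n,i}$ be the midpoints of the intervals. Let $\mu^{(n)}$ be
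the image of $\mu$ under the map that moves the mass of each interval to
its midpoint. We have shown that, for some measure $\rho_n$,
$$\mu^{(n)}=\int_{(0,\infty)}\Lambda_{n,\theta}\,d\rho_n(\theta),\qquad
\Lambda_{n,\theta}=\theta^{-1}\mu_{n,\exp\psi(\theta/n)}.$$
The total mass has the same distribution under $\mu^{(n)}$ as under $\mu$,
and $\mu^{(n)}\to\mu$ vaguely by dominated convergence.

\emph{Step 4: passage to the limit.} Put
$\Lambda_\theta=\theta^{-1}\cL_\theta$ and $\Lambda_0=\cR_m$. By Theorem
\ref{limit}, $\Lambda_{n,\theta_n}\to\Lambda_\theta$ whenever
$\theta_n\to\theta\in[0,\infty)$, also along subsequences of $n$. Hence,
for $\varphi\in C_c(K)$, the function
$\theta\mapsto\Lambda_\theta(\varphi)$ is continuous on $[0,\infty)$, and
$\Lambda_{n,\theta}(\varphi)\to\Lambda_\theta(\varphi)$ uniformly on every
interval $(0,A]$.

If $\varphi\ge0$ is a nonzero function of $|\xi|$, then
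$\Lambda_\theta(\varphi)>0$ for all $\theta\ge0$. It follows that
$\limsup_n\rho_n((0,A])<\infty$ for each $A$. So a subsequence of $\rho_n$
converges vaguely on $[0,\infty)$ to a measure $\rho_\infty$.

Let $\varphi\in C_c(K)$, $0\le\varphi\le1$, vanish for $|\xi|>t$.
By Lemma \ref{growth},
$$\int_{(A,\infty)}\Lambda_{n,\theta}(\varphi)\,d\rho_n(\theta)\le
3\Big(\frac1A+\frac{1+|\ln t|}n\Big)\,\mu\{t<|\xi|\le2t\}.$$
Let $n\to\infty$, and then let $A\to\infty$ avoiding the atoms of
$\rho_\infty$. We obtain $\mu=\int\Lambda_\theta\,d\rho_\infty(\theta)$.
Since $\mu(K_1)=0$, there is no atom at zero, and we take
$d\rho=\theta^{-1}d\rho_\infty$.
\end{proof}

Call a nonzero invariant Radon measure \emph{ergodic} if it is not a sum
of two nonproportional invariant measures.

\begin{corollary}
Up to constant factors, the ergodic Radon measures on $K$ for the group
$\mathfrak A(X)\ltimes\cM$ are $\cL_\theta$, $\theta>0$, and $\cR_m$.
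They are exactly the nonzero vague limits of the sequences
$c_n\mu_{n,r_n}$.
\end{corollary}

\begin{proof}
A finite $\mathfrak A(X)$-invariant measure $\nu$ is a multiple of $m$, as
one sees by identifying $(X,m)$ with the circle and using the rotations.
Now apply Theorems \ref{class} and \ref{limit}.
\end{proof}

So the ergodic method gives the complete list for these noncompact groups.
Finiteness on compact sets cannot be weakened to sigma-finiteness. Indeed,
the convolution $\cR_m*\cR_m$ is sigma-finite and invariant, and it is
carried by the measures with two atoms.

\subsection{Signed and vector coordinates}

Let $\omega$ be the uniform probability measure on the sphere $S^{d-1}$,
$d\ge1$. The manifold
$$\{y\in(\R^d)^n:\ \|y_1\|\cdots\|y_n\|=r^n\}\cong
M_{n,r}\times(S^{d-1})^n$$
carries the invariant measure
$\mu_{n,r}^d=Z(n,r)^{-1}h_{n,r}\otimes\omega^n$. For $d=1$ this is the
case of the full Cartan subgroup, considered in \cite[Subsection
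5.1]{V1}. We represent the vector measure $\sum y_i\delta_{t_{n,i}}$ by
its polar form $\sum\|y_i\|\,\delta_{(t_{n,i},\,y_i/\|y_i\|)}$, which is a
positive measure on $X\times S^{d-1}$.

\begin{corollary}
Theorem \ref{limit} holds for the measures $\mu^d_{n,r_n}$, with
$(X\times S^{d-1},m\otimes\omega)$ in place of $(X,m)$. If
$0<\theta<\infty$ and $f:X\to\R^d\setminus\{0\}$ is continuous, then
$$\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}
\int e^{\sum_j(i\,f(t_{n,j})\cdot y_j-\varepsilon\|y_j\|)}\,
d\mu^d_{n,r_n}
=C_d^{\,\theta}\exp\Big\{-\theta\int_X\ln\|f\|\,dm\Big\},$$
where $C_d=\exp\{-\int\ln|u_1|\,d\omega(u)\}$. In particular, $C_1=1$.
\end{corollary}

\begin{proof}
Apply (\ref{approx}) conditionally on the directions $u_j=y_j/\|y_j\|$.
By the law of large numbers, the empirical measure of the points
$(t_{n,j},u_j)$ tends to $m\otimes\omega$ in probability. So the averages
$\ell_n$ are bounded and converge in probability to the required integral.
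Items 1 and 2 follow by bounded convergence. The remaining assertions of
Theorem \ref{limit} use only the total mass, whose distribution has not
changed.

By item 1 and the analytic continuation of (\ref{LT}), the inner limit is
$\exp\{-\theta\iint\ln(\varepsilon-i\,f(x)\cdot u)\,d\omega\,dm\}$.
By the symmetry $u\mapsto-u$, the logarithm may be replaced with
$\frac12\ln(\varepsilon^2+(f(x)\cdot u)^2)$. It remains to use monotone
convergence.
\end{proof}

\appendix
\section{Appendix}

\subsection{On log-concave densities}

Convolutions of log-concave densities on the line are log-concave. Call a
density \emph{standardized} if it has mean zero and variance one. We use
three known facts.

\begin{description}
\item[(L1)] There are absolute constants $c_0,c,C>0$ such that every
standardized log-concave density $g$ satisfies $g(x)\le Ce^{-c|x|}$ on the
line and $g\ge c$ on $[-2c_0,2c_0]$; see \cite[Section 5]{LV}.
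By concavity, $\ln g$ is then Lipschitz on $[-c_0,c_0]$ with an absolute
constant.

\item[(L2)] If laws with standardized log-concave densities $g_j$ converge
weakly, then the limit has a standardized log-concave density $g$, and
$g_j\to g$ almost everywhere; see \cite[Proposition 2]{CS} and (L1).
By concavity of the logarithms, the convergence is locally uniform in the
interior of the support of $g$, and $(\ln g_j)'\to(\ln g)'$ at every
interior point where these derivatives exist.

\item[(L3)] (Efron \cite{Ef}.) Let $X_1,\dots,X_n$ be independent
variables with log-concave densities, and let $\Psi$ be nondecreasing in
each argument. Then $\E[\Psi(X_1,\dots,X_n)\mid\sum X_i=u]$ is
nondecreasing in $u$.
\end{description}

\subsection{Logarithms of gamma variables and a local expansion}

We say that a centered variable $T$ has the \emph{profile} $H\ge0$ if
$$\ln\E e^{i\tau T}=
\int_0^\infty(e^{i\tau x}-1-i\tau x)\,H(x)\,e^{-x}\,\frac{dx}x.$$
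Such a variable is infinitely divisible, and its cumulants are
$\kappa_j=\int_0^\infty x^{j-1}H(x)e^{-x}dx$ for $j\ge2$. The profiles of
independent summands add. Malmst\'en's formula
$$\ln\frac{\Gamma(a+z)}{\Gamma(a)}-z\psi(a)=
\int_0^\infty(e^{-zx}-1+zx)\,\frac{e^{-ax}\,dx}{x(1-e^{-x})}$$
shows that if $S$ is a gamma variable with parameter $a$, then
$a(\psi(a)-\ln S)$ has the profile $H_a(x)=1/(1-e^{-x/a})$. Since
$\max(1,a/x)\le H_a(x)\le1+a/x$, its variance satisfies
\begin{equation}\label{psi}
\max(1,a)\le a^2\psi'(a)\le1+a,
\end{equation}
and $\kappa_3\le2+a\le3\kappa_2$.

For a variable $T$ with a profile, the characteristic function $\chi$ of
$T/\sqrt{\kappa_2}$ satisfies
$|\ln\chi(\tau)+\tau^2/2|\le|\tau|^3\kappa_3\kappa_2^{-3/2}/6$. Hence a
variable whose profile is a sum of functions $H_a$ is asymptotically
normal whenever its variance tends to infinity. This applies to $Y$ and to
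$s\sigma\zeta$; the latter has the profile $nH_s$.

\begin{lemma}\label{local}
Let $N\ge32$, and let $T$ have a profile with
$N/2\le H(x)\le N(1+1/x)$. Put $\alpha=\kappa_3\kappa_2^{-3/2}$ and
$\phi_0=(2\pi)^{-1/2}$. Then $\alpha\asymp N^{-1/2}$, and the
characteristic function $\chi$ of $T/\sqrt{\kappa_2}$ satisfies
$$\int(1+\tau^4)|\chi|\,d\tau\le C,\qquad
\int|\tau\,{\rm Im}\,\chi|\,d\tau\le CN^{-1/2}.$$
The density $q$ of $T/\sqrt{\kappa_2}$ and its first four derivatives are
continuous and bounded by $C$, and
\begin{align*}
q(0)&=\phi_0+O(N^{-1}),&q'(0)&=-\tfrac12\alpha\phi_0+O(N^{-3/2}),\\
q''(0)&=-\phi_0+O(N^{-1}),&q'''(0)&=O(N^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
We have $\kappa_j\asymp N$ for $2\le j\le5$, and $\kappa_2\le2N$. Write
$\ln\chi=-A+iB$ with real $A$ and $B$. From $H\ge N/2$ and
$\int_0^\infty(1-\cos tx)e^{-x}dx/x=\frac12\ln(1+t^2)$ we get
$$A(\tau)\ge\frac N4\ln\Big(1+\frac{\tau^2}{2N}\Big)
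\ge8\ln\Big(1+\frac{\tau^2}{64}\Big).$$
So $|\chi|=e^{-A}\le C(1+\tau^2)^{-8}$. The Taylor inequalities for the
cosine and the sine give, for all real $\tau$,
$$0\le\frac{\tau^2}2-A\le\frac{C\tau^4}N,\qquad
|B|\le\frac{\alpha|\tau|^3}6,\qquad
\Big|B+\frac{\alpha\tau^3}6\Big|\le\frac{C|\tau|^5}{N^{3/2}}.$$
In particular, $0\le e^{-A}-e^{-\tau^2/2}\le Ce^{-A}\tau^4/N$. Therefore
\begin{align*}
{\rm Re}\,\chi=e^{-A}\cos B&=e^{-\tau^2/2}
+O\big(N^{-1}(1+\tau^6)e^{-A}\big),\\
{\rm Im}\,\chi=e^{-A}\sin B&=-\tfrac16\alpha\tau^3e^{-\tau^2/2}
+O\big(N^{-3/2}(1+|\tau|^9)e^{-A}\big).
\end{align*}
All the assertions now follow from the inversion formula
$$q^{(j)}(x)=\frac1{2\pi}\int(-i\tau)^je^{-i\tau x}\chi(\tau)\,d\tau.$$
At $x=0$, only ${\rm Re}\,\chi$ contributes for even $j$, and only
${\rm Im}\,\chi$ for odd $j$.
\end{proof}

\end{document}
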